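\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal quasi-linear approximation for NLS]{The optimal bound for quasi-linear dynamics in the periodic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest $L^2$ distance between the periodic focusing cubic NLS flow and the phase-corrected linear flow is determined, up to absolute constants, in terms of the time, the mass, and the largest Fourier coefficient of the data. The upper bound holds for all $L^2$ data. With modified frequencies, the approximation is uniform in time.
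\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}+2|q|^2q=0,\qquad x\in\R/2\pi\Z,
\end{equation}
models a periodic train of pulses in an optical fiber. It is integrable \cite{ZS} and globally well-posed in $L^2$ \cite{Bou}. Erdo\u gan and Zharnitsky \cite{EZ} proved that spectrally broad data evolve almost linearly. If the Fourier coefficients of the data are $O(\eps^{1/2})$ in $\ell^\infty$ and $O(\eps^{-1/2})$ in $\ell^1$, then, after a phase correction, the solution is within $O_\gamma((1+|t|)\eps^{1-\gamma})$ of the linear one, for each $\gamma>0$.

Related results have been obtained since in several directions. High frequency data for KdV were treated in \cite{ETZ}, and nonlinear smoothing for \eqref{nls} in $H^s$, $s>0$, was proved in \cite{ET}. For the defocusing equation with data in bounded subsets of $H^1$, Kappeler, Schaad and Topalov \cite{KST} showed that a linear flow with the exact NLS frequencies approximates the solution for all times. In the Fourier--Lebesgue spaces $\mathcal FL^p$, $p<\infty$, normal forms and global bounds are available \cite{OW1,OW2}. So are Birkhoff coordinates near defocusing potentials, and in particular near zero, see \cite{KM}. These theories are the closest to our problem, since data of bounded mass with small Fourier coefficients are small in $\mathcal FL^p$, $p>2$. Their constants, however, depend on $p$ and on the $\mathcal FL^p$ norm.

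We work at the scaling critical endpoint $p=\infty$. We remove the $\ell^1$ hypothesis of \cite{EZ}, together with the bound on the mass which it implies, and we find the exact order of the error. The estimate remains nontrivial for masses as large as $e^{c/\eps}$. The proof is based on the Lax pair, and the full range uses the focusing sign through the compactness of $SU(2)$. For the defocusing equation we obtain the same upper bounds for masses up to $e^{c/\sqrt\eps}$, see the appendix. We do not know whether that restriction is needed.

\section{Main Results}

We write $q(x,t)=\sum_n u(n,t)e^{inx}$ and normalize the $L^2$ norm on the circle so that $\|q\|_2=\|u\|_{\ell^2}$. For nonzero initial data let
\[
P=\|q(\cdot,0)\|_2^2,\qquad \delta=\|u(\cdot,0)\|_{\ell^\infty},\qquad N=P/\delta^2\ge1,\qquad L=\log(2+N).
\]
All implicit constants in the next three theorems are absolute.

\begin{theo}\label{main}
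For every solution of \eqref{nls} with nonzero data in $L^2$ and every $t\in\R$,
\begin{equation}\label{eq:main}
\|q(\cdot,t)-e^{it(\Delta+4P)}q(\cdot,0)\|_2\les\delta^2\,(|t|+L)\,\sqrt P.
\end{equation}
\end{theo}

The growth in $t$ is caused only by a shift of the frequencies.

\begin{theo}\label{long}
For every such solution there are real numbers $\omega_n$ such that
\begin{equation}\label{eq:all}
\sup_{t\in\R}\|u(n,t)-e^{i\omega_nt}u(n,0)\|_{\ell^2_n}\les\delta^2L\sqrt P.
\end{equation}
Moreover, for every $t\in\R$,
\begin{equation}\label{eq:expl}
\|u(n,t)-e^{it(-n^2+4P-2|u(n,0)|^2)}u(n,0)\|_{\ell^2_n}\les\delta^2L\,(1+\delta^2|t|)\sqrt P.
\end{equation}
\end{theo}

Theorem~\ref{main} is optimal in all three parameters.

\begin{theo}\label{sharp}
Let $0<\delta^2\le P$ and $T\ge1$. Let $\mathcal E(\delta,P,T)$ be the supremum of
$\|q(\cdot,t)-e^{it(\Delta+4\|q\|_2^2)}q(\cdot,0)\|_2$
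over $|t|\le T$ and over all solutions with $\|u(\cdot,0)\|_{\ell^\infty}\le\delta$ and $\|q\|_2^2\le P$. Then
\[
\mathcal E(\delta,P,T)\sim\sqrt P\,\min\big\{1,\ \delta^2\big(T+\log(2+P/\delta^2)\big)\big\}.
\]
\end{theo}

\begin{rmk}
The hypotheses of \cite{EZ} imply $\delta^2\les\eps$ and $P\les1$. Under these two conditions alone, the error in \eqref{eq:main} is $O(\eps|t|+\eps\log\frac1\eps)$ as $\eps\to0$. The examples in Section~\ref{sec:sharp} satisfy the $\ell^1$ hypothesis as well, so neither term can be improved even in the class of \cite{EZ}.
\end{rmk}

To describe the proof, let
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q_f=\begin{pmatrix}0&f\\-\bar f&0\end{pmatrix},\qquad Q=Q_q.
\]
Equation \eqref{nls} is the compatibility condition of
\begin{equation}\label{lax}
\Psi_x=U\Psi,\quad\Psi_t=V\Psi,\qquad U=\tfrac{iz}2\sigma+Q,\quad V=-zU+i\sigma(Q_x-Q^2).
\end{equation}
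Let $M(x,t,z)$ be the transfer matrix of the first equation from $x$ to $x+2\pi$. In place of normal form variables we use
\[
v(n,t)=\frac{(-1)^n}{4\pi^2}\int_0^{2\pi}M_{12}(x,t,n)e^{-inx}\,dx.
\]
In the next two propositions, and in Sections \ref{sec:spec}--\ref{sec:evol}, we assume that $q$ is smooth and that
\[
\eta:=\delta^2L\le c_0,
\]
where $c_0$ is a small absolute constant. The first proposition says that $v$ is close to $u$.

\begin{prop}\label{near}
For all $t$, $\|u(\cdot,t)-v(\cdot,t)\|_{\ell^2}\les\eta\sqrt P$.
\end{prop}

The second says that $v$ almost rotates with constant frequencies.

\begin{prop}\label{evol}
There are $c_n\in\mathbb C$ and $\omega_n\in\R$ such that, for all $t$,
\[
\|v(n,t)-c_ne^{i\omega_nt}\|_{\ell^2_n}\les\delta^2\sqrt P,\qquad
\big\|\omega_n+n^2-4P+2|c_n|^2\big\|_{\ell^2_n}\les\delta^3\sqrt P.
\]
\end{prop}

Let us deduce Theorems \ref{main} and \ref{long}. Their left hand sides are at most $2\sqrt P$, so we may assume $\eta\le c_0$. Write $u_n=u(n,0)$, and suppose first that $q$ is smooth. At $t=0$ the propositions give $\|u_n-c_n\|_{\ell^2}\les\eta\sqrt P$, and \eqref{eq:all} follows. Replacing $\omega_n$ by $-n^2+4P-2|c_n|^2$ in \eqref{eq:all} costs $O(\delta^4|t|\sqrt P)$. Considering the cases $|c_n|\le2\delta$ and $|c_n|>2\delta$ separately, we also have
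\[
\big|e^{-2it|c_n|^2}-e^{-2it|u_n|^2}\big|\,|u_n|\le(2+6\delta^2|t|)\,|c_n-u_n|.
\]
This proves \eqref{eq:expl}, which implies \eqref{eq:main} because $|e^{-2it|u_n|^2}-1|\le2\delta^2|t|$.

For $L^2$ data, apply these estimates to the Fourier partial sums and use continuous dependence \cite{Bou}. For each $n$ the corresponding $\omega_n$ are bounded, by Proposition~\ref{evol}. They converge along a diagonal subsequence, and Fatou's lemma gives \eqref{eq:all}.

\medskip\noindent
{\bf Notation.}
We write $A\les B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends at most on a Lebesgue exponent, and $A\sim B$ if $A\les B\les A$. Constants in $O_q(\cdot)$ may depend on the smooth solution and on a bounded time interval. For a matrix $A$, $|A|$ is the operator norm, and $A^d$, $A^o$ are the diagonal and off-diagonal parts. We keep the abbreviation $u_n=u(n,0)$ and put
\[
\cO=\{z:\operatorname{dist}(z,\Z)>\tfrac18\},\qquad \Sigma_n=\{z:|z-n|=\tfrac14\},\qquad\Sigma=\bigcup_n\Sigma_n.
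\]

\section{Spectral calculations}\label{sec:spec}

Let $X(x,h,z)$, $0\le h\le2\pi$, be the transfer matrix of $\Psi_x=U\Psi$ from $x$ to $x+h$ at a given time. It is entire in $z$, has determinant one, belongs to $SU(2)$ for real $z$, and satisfies
\begin{equation}\label{type}
|X(x,h,z)|\le e^{h|\Im z|/2}.
\end{equation}
By \eqref{lax}, the discriminant $D(z)=\frac12\operatorname{tr}M(x,t,z)$ is independent of $x$ and $t$.

We will use two classical facts. The Carleson--Hunt theorem \cite{Hunt,KeT} states that $f\mapsto\sup_x|\mathrm{p.v.}\int f(s)e^{ixs}(s-\xi)^{-1}ds|$ is bounded on $L^p(\R)$, $1<p<\infty$. It implies
\begin{equation}\label{carleson}
\|m\|_{\ell^p}\les\|u_n\|_{\ell^p},\qquad m_k:=\sup_x\Big|\sum_{n\ne k}\frac{u_ne^{inx}}{n-k}\Big|.
\end{equation}
Indeed, take $f=\sum u_n\mathbf 1_{|s-n|<1/8}$, $|x|\le\pi$ and $\xi\in k+[\frac14,\frac34]$. The integral is then $2x^{-1}\sin(x/8)$ times the sum in \eqref{carleson}, up to $O(\sum_n|u_n|(1+|n-k|)^{-2})$.

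The second fact is the Plancherel--P\'olya inequality. Let $F$ be entire with values in a Hilbert space, with $e^{-h|\Im z|}|F(z)|$ bounded, and let $Y=2\pi/h\ge1$. For $1\le p<\infty$ and $|y|\le Y$,
\begin{equation}\label{pp}
|F(\xi+iy)|^p\les\int_\R|F(\xi'+iY)|^p\frac{Y\,d\xi'}{Y^2+(\xi-\xi')^2}.
\end{equation}
To see this, write $F(z)=\int F(\xi'+iY)\,h\varphi(h(z-iY-\xi'))\,d\xi'$, where $\hat\varphi\in C_c^\infty$ equals one on $[-2,2]$, and use H\"older's inequality. Summing \eqref{pp} gives
\begin{equation}\label{sample}
\sum_n\sup_{|z-n|\le1}|F(z)|^p\les\|F(\cdot+iY)\|_{L^p(\R)}^p.
\end{equation}

\subsection{A gauge transformation for the initial data}
The following construction is a form of the non-abelian Stokes formula, which expresses holonomy through curvature.

\begin{lem}\label{gauge}
There are $2\pi$-periodic functions $G_k(x)\in SU(2)$ and numbers $0\le w_k\les1$, $k\in\Z$, with $\|w\|_{\ell^p}\les\delta N^{1/p}$ for $2\le p<\infty$, such that at $t=0$, for all $x$ and $|z-k|\le3$,
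\[
G_k^{-1}MG_k=e^{i\pi z\sigma}+O(\sqrt\eta),\qquad |G_k^o|+|M^o|\les w_k.
\]
\end{lem}

\begin{proof}
We have $\|u_n\|_{\ell^p}\le\delta N^{1/p}$ for $p\ge2$. Splitting the sum at $|n-k|=N$ and using Cauchy--Schwarz on the tail, we also have
\begin{equation}\label{logsum}
\sum_{n\ne k}\frac{|u_n|}{|n-k|}\les\delta L.
\end{equation}
Fix $k$. For $y\ge0$ let
\[
q^y=\sum_{n\ne k}e^{-y|n-k|}u_ne^{inx},\qquad p^y=i\sum_{n\ne k}\operatorname{sgn}(n-k)e^{-y|n-k|}u_ne^{inx},
\]
and let $A=\frac{ik}2\sigma+Q_{q^y}$, $B=Q_{p^y}$. Since $(\partial_x-ik)p^y=\partial_yq^y$,
\[
F:=A_y-B_x+[A,B]=2i\Im(\overline{q^y}p^y)\,\sigma,\qquad
\int_0^\infty\!\!\int_0^{2\pi}|F|\,dx\,dy\les\sum_{n\ne k}\frac{|u_n|^2}{|n-k|}\les\eta.
\]
Define $G(x,y)\in SU(2)$ by $G_y=BG$, $G(x,\infty)=I$, and put $G_k=G(\cdot,0)$. Integrating the identity $\partial_y(G^{-1}AG-G^{-1}G_x)=G^{-1}FG$, we obtain
$G_k^{-1}UG_k-G_k^{-1}G_k'=\frac{iz}2\sigma+E$, where
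\begin{equation}\label{E}
E=\tfrac{i(z-k)}2(G_k^{-1}\sigma G_k-\sigma)+G_k^{-1}Q_{u_ke^{ikx}}G_k-\int_0^\infty G^{-1}FG\,dy.
\end{equation}
Note that $\|G_k-I\|_2\le\int_0^\infty\|p^y\|_2\,dy\les\delta\int_0^\infty(e^{2y}-1)^{-1/2}dy\les\delta$. Let $w_k=|u_k|+\sup_{x,y}|G_{12}|$. Since $F$ is diagonal,
\[
\int_0^{2\pi}|E|\,dx\les\delta+\eta\les\sqrt\eta,\qquad\int_0^{2\pi}|E^o|\,dx\les w_k.
\]
The monodromy matrix of the transformed system is $G_k^{-1}MG_k$. By Duhamel's formula it equals $e^{i\pi z\sigma}+O(\sqrt\eta)$ and its off-diagonal part is $O(w_k)$. Hence also $M^o=O(w_k)$.

It remains to estimate $w_k$. The function $e^{-ikx}\int_y^\infty p^s\,ds$ is the Poisson integral of its value at $y=0$, so it is bounded by $m_k$. Fix $x$ and an interval $[y_1,y_2]$ on which $m_k\int|p^y|\,dy\le\frac14$. The second column $(\beta,\alpha)^T$ of the propagator of $G_y=BG$ from $y_1$ satisfies $\beta'=p^y\alpha$, $\alpha'=-\overline{p^y}\beta$. With $\gamma(y)=\int_{y_1}^yp^s\,ds$, integration by parts gives
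\[
\beta(y)=\gamma(y)\alpha(y)+\int_{y_1}^y\gamma\,\overline{p^s}\,\beta\,ds.
\]
As $|\gamma|\le2m_k$ and $|\alpha|\le1$, it follows that $|\beta|\le4m_k$. By \eqref{logsum}, the half-line is a union of $O(1+\delta Lm_k)$ such intervals. The modulus of the $(1,2)$ entry is subadditive under products in $SU(2)$, so $w_k\les|u_k|+m_k+\delta Lm_k^2$. Now \eqref{carleson}, with exponents $p$ and $2p$, yields $\|w\|_{\ell^p}\les(\delta+\delta^3L)N^{1/p}\les\delta N^{1/p}$.
\end{proof}

\subsection{The quasimomentum}\label{sec:quasi}
Lemma~\ref{gauge}, \eqref{type} and the Phragm\'en--Lindel\"of principle give
\[
|D(z)-\cos\pi z|\les\sqrt\eta\,e^{\pi|\Im z|},\qquad z\in\mathbb C.
\]
On $\cO$ we have $|\sin\pi z|\sim e^{\pi|\Im z|}$, and
$(\cos\pi(z+\tau)-\cos\pi z)/\sin\pi z=-\pi\tau+O(|\tau|^2)$ for $|\tau|\le1$. Thus there is a unique small analytic function $\tau$ on $\cO$ with
\begin{equation}\label{kappa}
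D=\cos\pi\kappa,\qquad\kappa=z+\tau,\qquad|\tau|\sim e^{-\pi|\Im z|}|D-\cos\pi z|\les\sqrt\eta.
\end{equation}
It is independent of time, and $\tau(\bar z)=\overline{\tau(z)}$. For $z\in\cO$ define
\[
R(x,t,z)=\frac{M-D}{i\sin\pi\kappa}.
\]
Then $\operatorname{tr}R=0$ and $R^2=I$. By \eqref{type}, $|R|\les1$ at all times. At $t=0$, for $z\in\cO$ with $|z-k|\le3$, Lemma~\ref{gauge} gives
\begin{equation}\label{R0}
G_k^{-1}RG_k=\sigma+O(\sqrt\eta),\qquad R^o=O(w_k),\qquad R^d=\sigma+O(w_k^2).
\end{equation}
The last bound is trivial unless $w_k$ is small. In that case $R$ is close to $\sigma$, and we use $R_{11}^2=1-R_{12}R_{21}$.

Let $s_n=\kappa-n$. Then $\cos\pi s_n=(-1)^nD$, and $\zeta\mapsto\cos\pi\sqrt\zeta$ is univalent in the unit disc. Therefore $s_n^2$ extends analytically to $|z-n|<\frac12$, with $|s_n^2|<\frac12$. So does
\begin{equation}\label{ext}
s_nR=(-1)^n\frac{s_n}{i\sin\pi s_n}(M-D).
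\end{equation}

We also need the standard expansions, as $z\to\infty$ in $\cO$,
\begin{equation}\label{asym}
\tau=\frac{2P}z+O_q(|z|^{-2}),\qquad R=\sigma-\frac{2iQ}z-\frac{2\sigma(Q_x-Q^2)}{z^2}+O_q(|z|^{-3}).
\end{equation}
To check them, let $S=I+Z$ and $Z=Z_1/z+Z_2/z^2+Z_3/z^3$, where $Z_1=i\sigma Q$, $Z_2=Q_x$ and $i\sigma Z_3=Q_{xx}+Z_1QZ_1$. Then
$S^{-1}US-S^{-1}S_x=\Lambda+O_q(|z|^{-3})$, where
\[
\Lambda=\tfrac{iz}2\sigma+QZ=\tfrac i2(z+2|q|^2/z)\sigma+O_q(|z|^{-2})
\]
is diagonal. By Duhamel's formula, for all large complex $z$,
\begin{equation}\label{wkb}
S(x+h)^{-1}X(x,h,z)S(x)=e^{\int_x^{x+h}\Lambda}+O_q(|z|^{-3}e^{h|\Im z|/2}).
\end{equation}
Taking the trace for $h=2\pi$ gives the expansion of $\tau$. Moreover, $S^{-1}RS$ is a traceless involution which tends to $\sigma$ and has off-diagonal part $O_q(|z|^{-3})$. Hence $R=S\sigma S^{-1}+O_q(|z|^{-3})=\sigma(I-2Z+2Z^2)+O_q(|z|^{-3})$, which is \eqref{asym}.

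\subsection{A conserved quantity}\label{sec:lyap}
The use of the discriminant at complex $z$ as a conserved measure of local size is familiar from \cite{KVZ,OW2}. We use an exact identity for the Lyapunov exponent, of the kind found in Kotani theory, in place of a series expansion.

Let $z=\xi+iy$, $y\ge1$, and fix a time. The matrix $W(x,h,z)=e^{izh/2}X(x,h,z)$ is the transfer matrix of
\begin{equation}\label{psi}
\psi'=\big(\operatorname{diag}(iz,0)+Q\big)\psi,\qquad\text{for which}\qquad(|\psi|^2)'=-2y|\psi_1|^2.
\end{equation}
Let $\psi\ne0$ be a solution in the range of the rank one projection $\frac12(I-R)$. Then $\psi(x+2\pi)=e^{-i\pi\tau}\psi(x)$. The function $\phi(x,z)=|\psi_1|/|\psi|$ is periodic, and \eqref{psi} gives
\begin{equation}\label{ell}
\ell(z):=-\pi\Im\tau(z)=y\int_0^{2\pi}\phi(x,z)^2\,dx.
\end{equation}
Let $g(x,z)$ be the first row of $\frac12(I-R)$. It is analytic in $z$. Since $|R|\les1$ and \eqref{asym} holds,
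\begin{equation}\label{g}
|g|\sim\phi,\qquad g=O_q(|z|^{-1}).
\end{equation}

We may compute $\ell$ at $t=0$. There \eqref{R0} gives $\ell(\xi+i)\les w_k^2$ for $|\xi-k|\le\frac12$. Thus $\|\ell(\cdot+i)\|_{L^p}\les\delta^2N^{1/p}$ for $1\le p<\infty$. Being bounded and harmonic, $\ell$ is the Poisson integral of its values on $\Im z=1$. The cases $p=3$ and $p=1$ and Young's inequality therefore give
\begin{equation}\label{ell3}
\|\ell(\cdot+iy)\|_{L^3}^{3/2}\les\delta^2\sqrt P\,\min(1,N/y),\qquad y\ge2.
\end{equation}
By \eqref{asym} and M.~Riesz's theorem, $\|\tau(\cdot+i)\|_{L^p}\les\delta^2N^{1/p}$ for $1<p<\infty$. Using \eqref{kappa} and applying \eqref{sample} to $D-\cos\pi z$, we conclude that
\begin{equation}\label{r}
r_n:=w_n+\sup_{\Sigma_n}|\tau|^{1/2}\les1\qquad\text{satisfies}\qquad\|r\|_{\ell^p}\les\delta N^{1/p},\quad2<p<\infty.
\end{equation}

\section{Proof of Proposition~\ref{near}}

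Fix a time, and write $a=W_{22}$, $b=W_{12}$. We pass from $v$ to $u$ by halving the length $h$ repeatedly. For periodic $f$ let
\[
|f|_h=\Big(\frac1h\int_0^{2\pi}|f(x)|^2dx\Big)^{1/2}.
\]

\subsection{Reduction to a single scale}
For $n\in\Z$ put
\[
\beta(x,h)=e^{-in(x+h)}b(x,h,n),\qquad v_h(n)=\frac1{2\pi h}\int_0^{2\pi}\beta(x,h)\,dx.
\]
Then $v_{2\pi}=v$, and $v_h(n)\to u(n,t)$ as $h\to0$. For real $z$ we have $W_{11}=e^{izh}\bar a$. Multiplying transfer matrices gives
\[
\beta(x,2h)=\overline{a(x+h,h,n)}\,\beta(x,h)+a(x,h,n)\,\beta(x+h,h).
\]
Hence $|v_{2h}(n)-v_h(n)|\les|a(\cdot,h,n)-1|_h\,|b(\cdot,h,n)|_h$. We will prove that, for $y=2\pi/h\ge2$,
\begin{equation}\label{scale}
\big\||a(\cdot,h,\xi+iy)-1|_h\big\|_{L^3_\xi}+\big\||b(\cdot,h,\xi+iy)|_h\big\|_{L^6_\xi}^2\les\|\ell(\cdot+iy)\|_{L^3}.
\end{equation}
Together with H\"older's inequality, \eqref{sample} and \eqref{ell3}, this gives the proposition:
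\[
\|u-v\|_{\ell^2}\les\sum_{j\ge1}\|\ell(\cdot+i2^j)\|_{L^3}^{3/2}\les\delta^2\sqrt P\sum_{j\ge1}\min(1,2^{-j}N)\les\delta^2L\sqrt P.
\]

\subsection{Estimate of $b$}
Let $\Im z\ge1$ and $0\le s\le2\pi$. We have $|W|\le1$, $\psi(x+s)=W(x,s,z)\psi(x)$, and $1\le|\psi(x)|/|\psi(x+s)|\le e^{\ell}\le1.1$. The two components of the equation for $\psi(x+s)$ therefore give
\begin{gather}
|b(x,s,z)|\le2\phi(x)+\phi(x+s),\label{b1}\\
\phi(x+s)\le1.1\,\big(\phi(x)+|b(x,s,z)|\big),\label{b2}\\
0.9\le|a(x,s,z)|+\phi(x)+\phi(x+s).\label{b3}
\end{gather}
By \eqref{b1} and \eqref{ell},
\begin{equation}\label{bL2}
\int_0^{2\pi}|b(x,s,z)|^2dx\les\ell(z)/\Im z.
\end{equation}
This proves the bound for $b$ in \eqref{scale}.

\subsection{Estimate of $\phi$ in $L^4$}
Let $z=\xi+iy$, $y=2\pi/h$, and $\ell^*=\ell^*(\xi)=\sup_{y'\ge y}\ell(\xi+iy')$. By the maximal theorem, $\|\ell^*\|_{L^3}\les\|\ell(\cdot+iy)\|_{L^3}$. We claim that
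\begin{equation}\label{L4}
|\phi(\cdot,z)^2|_h\les\ell^*.
\end{equation}
For $0<s\le h$, apply \eqref{pp} to $b(\cdot,s,z)\in L^2$ with $p=2$ and $Y=2\pi/s$. By \eqref{bL2} and the Poisson formula,
\begin{equation}\label{bs}
\int_0^{2\pi}|b(x,s,z)|^2dx\les s\,\ell(\xi+2iY)\le s\,\ell^*.
\end{equation}
Let $\phi_s(x)=s^{-1}\int_{x-s}^x\phi$. By \eqref{ell}, $\phi_h\les\sqrt{\ell^*}$. By \eqref{b2} and \eqref{bs}, $\phi_s(x)\le1.1\,\phi_s(x-s)+C\sqrt{\ell^*}$, and hence $\phi_s\le1.1\,\phi_{2s}+C\sqrt{\ell^*}$. Thus $\phi_s\les1.1^j\sqrt{\ell^*}$ for $s=2^{-j}h$, $j\ge0$. Averaging \eqref{b2} also gives
\[
\phi(x)\le1.1\,\phi_s(x)+\frac{1.1}s\int_0^s|b(x-s',s',z)|\,ds',
\]
and the last term has $L^2$ norm $O(\sqrt{s\ell^*})$. By Chebyshev's inequality, for a suitable absolute $C$,
\[
\big|\{x\in[0,2\pi]:\phi(x)>C\,1.1^j\sqrt{\ell^*}\}\big|\les2^{-j}h.
\]
Since $1.1^4<2$, we obtain $\int\phi^4\les\ell^*\int\phi^2+h(\ell^*)^2\les h(\ell^*)^2$, which is \eqref{L4}.

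\subsection{Estimate of $a$}
Applying \eqref{psi} to the second column of $W$, we find
\begin{equation}\label{moda}
1-|a(x,h,z)|^2=|b(x,h,z)|^2+2y\int_0^h|b(x,s,z)|^2ds.
\end{equation}
By \eqref{b1} and \eqref{L4}, this implies $\big|1-|a|\big|_h\les\ell^*$ on the line $\Im z=y$. Since $a$ may have zeros above this line, its modulus need not determine its argument. We handle the zeros by stopping a Brownian motion, in the manner of \cite{BGS}.

\begin{lem}\label{stop}
Let $a_j$ (scalar) and $f_j$ (vector valued) be finitely many functions, analytic in $\Im z>0$ and continuous in $\Im z\ge0$, with $z(a_j-1)$ and $zf_j$ bounded. Assume that $|a_j|\le1$, and that $|f_j|\ge1$ wherever $|a_j|\le\frac12$. Then
\[
\|a_j-1\|_{L^3(\R;\ell^2_j)}\les\big\|1-|a_j|\big\|_{L^3(\R;\ell^2_j)}+\|f_j\|_{L^3(\R;\ell^2_j)}.
\]
\end{lem}

\begin{proof}
We use the Burkholder--Davis--Gundy inequality: a continuous local martingale $\mathcal M$ in a Hilbert space with $\mathcal M_0=0$ satisfies $\mathbb E\sup_t|\mathcal M_t|^3\sim\mathbb E\langle\mathcal M\rangle_\infty^{3/2}$, with absolute constants \cite{MR}. If $\mathcal M$ is bounded, both sides are comparable to $\mathbb E|\mathcal M_\infty|^3$ by Doob's inequality.

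Let $B_t$ be a planar Brownian motion started at $iY$, with $Y$ large, and let $\zeta$ be the time at which it hits $\R$. Let $\zeta_j$ be the smaller of $\zeta$ and the first time at which $|a_j(B_t)|=\frac12$. Let $l_j(t)=\log a_j(B_{t\wedge\zeta_j})$, continued along the path from the principal value. The real and imaginary parts of $l_j$ are local martingales with the same quadratic variation, and the real part is bounded. Therefore
\[
\mathbb E\|l_j(\infty)\|_{\ell^2}^3\les\mathbb E\|\Re l_j(\infty)\|_{\ell^2}^3+o(1/Y),
\]
where the last term accounts for the initial values. Since stopping decreases quadratic variation, we also have
\[
\mathbb E\|f_j(B_{\zeta_j})\|_{\ell^2}^3\les\mathbb E\|f_j(B_\zeta)\|_{\ell^2}^3+o(1/Y).
\]
If $\zeta_j=\zeta$, then $|a_j(B_\zeta)-1|\le|l_j(\infty)|$ and $|\Re l_j(\infty)|\le2(1-|a_j(B_\zeta)|)$. If $\zeta_j<\zeta$, then $|a_j(B_\zeta)-1|$ and $|\Re l_j(\infty)|$ are both at most $2|f_j(B_{\zeta_j})|$. Consequently,
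\[
\mathbb E\|a_j(B_\zeta)-1\|_{\ell^2}^3\les\mathbb E\big\|1-|a_j(B_\zeta)|\big\|_{\ell^2}^3+\mathbb E\|f_j(B_\zeta)\|_{\ell^2}^3+o(1/Y).
\]
The density of $B_\zeta$ is $Y/(\pi(Y^2+\xi^2))$. Multiply by $\pi Y$ and let $Y\to\infty$.
\end{proof}

We apply the lemma in the half-plane $\Im z\ge y$ to $a(x,h,z)$ and
\[
f(x,z)=C\big(g(x,z)\otimes g(x,z),\ g(x+h,z)\otimes g(x+h,z)\big),
\]
with $x$ in place of $j$. The hypotheses follow from \eqref{wkb}, \eqref{g} and \eqref{b3} if the absolute constant $C$ is large. Riemann sums and dominated convergence allow us to replace the $\ell^2_j$ norm by $|\cdot|_h$. On the boundary line, $\big|1-|a|\big|_h+|f|_h\les\ell^*$ by \eqref{L4}. This proves \eqref{scale} and Proposition~\ref{near}.

\section{Proof of Proposition~\ref{evol}}\label{sec:evol}

We compare $M(x,t,z)$ with $M_0(z)=M(0,0,z)$ through a small norm Riemann--Hilbert problem on $\Sigma$. The quasimomentum, quasienergy and Baker--Akhiezer function behind this construction are classical; see \cite{MN,SKBP} for Riemann--Hilbert formulations of periodic problems.

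Orient the circles counterclockwise and let $\cC f(z)=\frac1{2\pi i}\int_\Sigma\frac{f(\zeta)}{\zeta-z}d\zeta$. The inner and outer boundary values satisfy $\cC_+f-\cC_-f=f$. The operators $\cC_\pm$ are bounded on $L^p(\Sigma)$, $1<p<\infty$. This follows from M.~Riesz's theorems on the circle and on $\Z$, because $(\zeta-z)^{-1}=(m-n)^{-1}+O((m-n)^{-2})$ for $\zeta\in\Sigma_m$, $z\in\Sigma_n$, $m\ne n$. Also, for $f\in L^p(\Sigma)$, $\cC f(z)\to0$ as $z\to\infty$ with $\operatorname{dist}(z,\Sigma)$ bounded below.

\subsection{Calculation of the frequencies}
For a function $H$ analytic inside the circles, put $\mathsf dH(z)=(H(z)-H(n))/(z-n)$ inside $\Sigma_n$. This operator is bounded on the corresponding Hardy subspace of $L^4(\Sigma)$. Let
\[
H_0=\tfrac12\big((z-n)^2-s_n^2\big)\quad\text{inside }\Sigma_n.
\]
On $\Sigma$ we have $|H_0|\les|\tau|\les\sqrt\eta$. By the contraction principle, the equation $H=H_0-\cC_+(\tau\,\mathsf dH)$ has a unique solution in the Hardy subspace, and $\|H\|_{L^4(\Sigma)}\les\|\tau\|_{L^4(\Sigma)}$. By \eqref{r},
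\begin{equation}\label{H}
\|H-H_0\|_{L^2(\Sigma)}\les\|\tau\|_{L^4(\Sigma)}^2\les\delta^4N^{1/2}=\delta^3\sqrt P.
\end{equation}
Uniqueness implies $H(\bar z)=\overline{H(z)}$. Hence the numbers
\[
\omega_n:=-n^2+4P+H(n)
\]
are real.

Outside the circles let $\chi=-\cC(\tau\,\mathsf dH)$. Its boundary value on $\Sigma_n$ is
\[
\chi=H-H_0+\tau\,\mathsf dH=H(n)-H_0+s_n\,\mathsf dH.
\]
This formula continues $\chi$ analytically to $\cO$. By the maximum principle in the annuli $\frac16\le|z-n|\le\frac13$, $\chi$ is bounded on $\Sigma$. Define
\[
\Omega=4P-\kappa^2+\tfrac12\tau^2+\chi,\qquad z\in\cO.
\]
Near $\Sigma_n$ we have $-\kappa^2+\frac12\tau^2=-n^2-(z+n)s_n+H_0$. Together with \eqref{asym}, this gives
\begin{equation}\label{Omega}
\Omega=\omega_n+s_n(\mathsf dH-z-n)\ \text{ near }\Sigma_n,\qquad\Omega=-z^2+\chi+O_q(|z|^{-1}).
\end{equation}

Let $R_0=R(0,0,z)$, $Z_n=(-1)^nM_0(n)-I$, and $c_n=(Z_n)_{12}/2\pi$. On $\Sigma_n$ we have $M_0=\cos\pi\kappa+i\sin(\pi\kappa)R_0$, so $M_0^d=e^{i\pi z\sigma}+O(r_n^2)$ by \eqref{R0}. The maximum principle and Lemma~\ref{gauge} give
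\begin{equation}\label{Z}
Z_n^d=O(r_n^2),\qquad Z_n^o=O(r_n).
\end{equation}
At $z=n$ we have $s_n^2=-2H_0(n)=O(r_n^2)$, and
\[
\sin^2\pi s_n=1-D^2=\det(M_0-D)=4\pi^2|c_n|^2+O(r_n^4).
\]
Thus $H_0(n)=-2|c_n|^2+O(r_n^4)$. By \eqref{r} and \eqref{H}, the second estimate of Proposition~\ref{evol} follows.

\subsection{The Riemann--Hilbert problem}
Let $\Psi(x,t,z)$ solve \eqref{lax} with $\Psi(0,0,z)=I$. It is entire in $z$, and $M=\Psi M_0\Psi^{-1}$. For $z\in\cO$ put
\[
\Theta=\Psi\exp\big(-\tfrac i2(x\kappa+t\Omega)R_0\big).
\]
Then $\Theta_x=(U-\frac i2\kappa R)\Theta$ and $\Theta_t=(V-\frac i2\Omega R)\Theta$. By \eqref{asym} and \eqref{Omega}, both coefficients are $O_q(|z|^{-1}+|\chi|)$. Hence, for fixed $(x,t)$, $\Theta$ is bounded on $\Sigma$ and tends to $I$ on the circles $|z|=m+\frac12$ as the integer $m\to\infty$. Only these qualitative facts will be used.

Let $\alpha_n=nx+\omega_nt$ and $K_n=G_n(0)e^{i\alpha_n\sigma/2}G_n(0)^{-1}$, so that
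\begin{equation}\label{K}
K_n^d=e^{i\alpha_n\sigma/2}+O(r_n^2),\qquad K_n^o=O(r_n).
\end{equation}
Near $\Sigma_n$ define $J=K_ne^{-i\alpha_nR_0/2}$ and $\Phi=\Theta J^{-1}$. By \eqref{Omega},
\[
\Phi=\Psi\exp\big(-\tfrac i2\big(x+t(\mathsf dH-z-n)\big)s_nR_0\big)K_n^{-1}.
\]
By \eqref{ext}, $\Phi$ is analytic inside $\Sigma_n$. There $\det\Phi=1$, and
\begin{equation}\label{conj}
M(x,t,z)=\Phi K_nM_0K_n^{-1}\Phi^{-1}.
\end{equation}
Since $\alpha_n$ is real and $e^{-i\alpha_nR_0/2}=\cos\frac{\alpha_n}2-i\sin\frac{\alpha_n}2\,R_0$, the bounds \eqref{R0} and \eqref{K} give, on $\Sigma_n$ and uniformly in $x$ and $t$,
\[
J=I+O(\sqrt\eta),\qquad J^o=O(r_n),\qquad J^d=I+O(r_n^2).
\]

The function equal to $\Phi-I$ inside the circles and to $\Theta-I$ outside has the jump $\Phi(I-J)\in L^6(\Sigma)$. It differs from the Cauchy integral of this jump by an entire function which tends to zero on the circles $|z|=m+\frac12$, and which therefore vanishes. Thus $\Phi-I\in L^6(\Sigma)$ and
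\[
\Phi-I=\cC_+(I-J)+\cC_+\big((\Phi-I)(I-J)\big).
\]
In $L^6$ the last term can be absorbed, so $\|\Phi-I\|_{L^6(\Sigma)}\les\|r\|_{\ell^6}$. Taking diagonal parts and using H\"older's inequality, we then get $\|\Phi^d-I\|_{L^3(\Sigma)}\les\|r\|_{\ell^6}^2$. By the mean value property, $E_n=\Phi(n)-I$ satisfies
\begin{equation}\label{Phi}
\|E_n\|_{\ell^6}\les\|r\|_{\ell^6},\qquad\|E_n^d\|_{\ell^3}\les\|r\|_{\ell^6}^2.
\end{equation}

\subsection{Estimate of $M_{12}$}
Let $Z_n'=K_nZ_nK_n^{-1}$. By \eqref{Z} and \eqref{K}, $Z_n'$ also satisfies \eqref{Z}, and $(Z_n')_{12}=2\pi c_ne^{i\alpha_n}+O(r_n^3)$. Since $\det\Phi=1$, we have $|\Phi(n)^{-1}-I|=|E_n|$. Hence \eqref{conj} gives
\[
(-1)^nM(x,t,n)-I=Z_n'+[E_n,Z_n']\Phi(n)^{-1}=Z_n'+[E_n,Z_n']+O(|E_n|^2r_n).
\]
In the $(1,2)$ entry all errors are cubic:
\[
\big|(-1)^nM_{12}(x,t,n)-2\pi c_ne^{i\alpha_n}\big|\les r_n^3+|E_n^d|r_n+|E_n|r_n^2+|E_n|^2r_n.
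\]
By \eqref{Phi} and \eqref{r}, the $\ell^2$ norm of the right hand side is $O(\|r\|_{\ell^6}^3)=O(\delta^2\sqrt P)$, uniformly in $x$ and $t$. Multiplying by $e^{-inx}$ and averaging in $x$ completes the proof.

\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}

The upper bound follows from Theorem~\ref{main} and mass conservation, since $\delta^2\log(2+P/\delta^2)$ increases with both $\delta$ and $P$. For the lower bound, $N$ and $L$ are formed from the given $\delta$ and $P$.

\subsection{The logarithmic term}
We use the long range ansatz of modified scattering on the line \cite{Oz}. Similar chirps produce a logarithm in \cite{MTT}. Let $c>0$ be small, and put
\[
A=c\min(\delta,1),\quad K=P/A^2\ge c^{-2}N,\quad\lambda=\min(1,\tfrac12A^2\log K).
\]
Let $t_1=1/K$ and $t_0=t_1e^{-\lambda/A^2}\ge K^{-3/2}$. Implicit constants are independent of $c$ until it is fixed. Take $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. For $t_0\le t\le t_1$ and $|x|\le\pi$ define
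\[
\tilde q=At^{-1/2}e^{ix^2/4t}F\Big(\frac x{Kt},t\Big),\qquad F(\xi,t)=\varphi(\xi)e^{2iA^2\varphi(\xi)^2\log(Kt)}.
\]
Define $\tilde q^0$ in the same way with $F=\varphi$. Both are supported in $|x|\le1$, so they are smooth on the circle. Their $L^2$ norms are at most $\sqrt P$, and their $H^1$ norms are $O(K\sqrt P)$. A direct calculation gives
\[
\mathcal R:=i\tilde q_t+\tilde q_{xx}+2|\tilde q|^2\tilde q=At^{-1/2}e^{ix^2/4t}(Kt)^{-2}F_{\xi\xi}.
\]
The same formula with $F=\varphi$ holds for $\mathcal R^0:=i\tilde q^0_t+\tilde q^0_{xx}$. Since $A^2|\log(Kt)|\le\lambda\le1$,
\[
\|\mathcal R\|_2\les\sqrt P(Kt)^{-2},\qquad\|\mathcal R-\mathcal R^0\|_2\les\lambda\sqrt P(Kt)^{-2}.
\]

Let $q$ and $q^0$ solve \eqref{nls} and the linear equation, respectively, with the data $\tilde q(t_1)=\tilde q^0(t_1)=A\sqrt Ke^{iKx^2/4}\varphi(x)$ at time $t_1$. By van der Corput's lemma the Fourier coefficients of these data are $O(A)$, hence at most $\delta$ for small $c$. Energy conservation and the Gagliardo--Nirenberg inequality give $\|q\|_{H^1}\les K\sqrt P+P^{3/2}\les K\sqrt P$. With $\rho(t)=\|q-\tilde q\|_2$, it follows that
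\[
\big\||q|^2q-|\tilde q|^2\tilde q\big\|_2\les\big(\|\tilde q\|_\infty^2+\|q-\tilde q\|_\infty^2\big)\rho\les\big(A^2/t+K\sqrt P\rho\big)\rho.
\]
As long as $\rho\le C_0\sqrt P/(K^2t)$, where $C_0\ge1$, this is $O(C_0^2A^2\sqrt P(Kt)^{-2})$. Duhamel's formula, backward from $t_1$, then gives $\rho\les(1+C_0^2A^2)\sqrt P/(K^2t)$. For a large absolute $C_0$ and small $c$, the assumed bound therefore holds on all of $[t_0,t_1]$ by continuity.

Now apply Duhamel's formula to $(q-\tilde q)-(q^0-\tilde q^0)$. Since $A^2\le\lambda$, its norm at $t_0$ is $O(\lambda\sqrt PK^{-1/2})$. On the other hand,
\[
\|\tilde q(t_0)-\tilde q^0(t_0)\|_2\gtrsim|e^{-2i\lambda}-1|\sqrt P\gtrsim\lambda\sqrt P.
\]
The phase correction $e^{4i\|q\|_2^2(t_0-t_1)}$ differs from one by at most $4A^2$. Both $K^{-1/2}$ and $A^2/\lambda=\max(A^2,2/\log K)$ are small when $c$ is small. Fixing $c$ and translating time, we obtain
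\begin{equation}\label{low}
\mathcal E(\delta,P,T)\gtrsim\lambda\sqrt P\gtrsim\min(1,\delta^2L)\sqrt P.
\end{equation}

\subsection{The term linear in time}
Take data with $\lfloor N\rfloor$ Fourier coefficients equal to $\delta$ and the others equal to zero. Let $t=\min(T,\delta^{-2})$. By \eqref{eq:expl}, with absolute constants $c_1,C_1>0$,
\[
\mathcal E(\delta,P,T)\ge(c_1\delta^2t-C_1\delta^2L)\sqrt P.
\]
If $t\ge2C_1L/c_1$, this gives $\mathcal E\gtrsim\min(1,\delta^2T)\sqrt P$. Otherwise the same bound follows from \eqref{low}. This proves the theorem.

For $P=1$ and $\delta=\eps^{1/2}$, both examples have Fourier coefficients of size $O(\eps^{-1/2})$ in $\ell^1$. For the first one, use $\|u\|_{\ell^1}^2\les\|q\|_2\|q\|_{H^1}$.

\appendix
\section{The defocusing equation}

\begin{theo}
There is an absolute $c>0$ such that, if $\delta L\le c$, then \eqref{eq:main}, \eqref{eq:all} and \eqref{eq:expl} hold for $iq_t+q_{xx}-2|q|^2q=0$, with the signs of $4P$ and $2|u(n,0)|^2$ in the phases reversed.
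\end{theo}

\begin{proof}
Let $\theta=\delta L\ge\sqrt\eta$, take smooth data, and change the lower left entry of $Q_f$ to $\bar f$. Then $SU(2)$ becomes $SU(1,1)$. The terms $P$, $|q|^2$ and $|c_n|^2$ change sign in the formulas for $\Lambda$, $\tau$, $\Omega$, $\omega_n$ and $H_0(n)$. We go through the places where unitarity was used.

In Lemma~\ref{gauge}, \eqref{logsum} gives $G=I+O(\theta)$ and $m_k\int_0^\infty|p^y|\,dy\les\theta^2$. The estimate of $G_{12}$ thus needs only one interval, and the lemma remains valid.

The same gauge can be constructed at any time at which $\|u(\cdot,t)\|_{\ell^\infty}\le2\delta$. For $z=k$, \eqref{E} shows that $E-Q_{u(k,t)e^{ikx}}$ is $O(\delta\theta)$ in $L^1$. So $(-1)^kM(0,t,k)$ is conjugate to $I+2\pi Q_{u(k,t)}+O(\delta\theta)$, and
\[
D(k)^2-1=-\det(M-D)=4\pi^2|u(k,t)|^2+O(\delta^2\theta).
\]
Since $D$ is conserved, a continuity argument gives $\|u(\cdot,t)\|_{\ell^\infty}\le2\delta$ for all $t$. The gauge for real $z$ and the Phragm\'en--Lindel\"of principle now give, at all times,
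\[
X(x,h,z)=e^{izh\sigma/2}+O(\theta e^{h|\Im z|/2}).
\]
This replaces \eqref{type}. It implies $R=\sigma+O(\theta)$ on $\cO$. For $\Im z\ge1$ it implies
\[
\phi=O(\theta),\qquad a=1+O(\theta),\qquad|W|\le1+O(\theta),\qquad\frac{|\psi(x+s)|}{|\psi(x)|}=1+O(\theta).
\]
Hence \eqref{b1} holds up to a constant factor, and \eqref{b2} holds as stated.

The identity in \eqref{psi} becomes $(|\psi_2|^2-|\psi_1|^2)'=2y|\psi_1|^2$. Accordingly, \eqref{ell} is replaced by
\[
\ell:=\pi\Im\tau=y\int_0^{2\pi}\frac{\phi^2\,dx}{1-2\phi^2}\sim y\int_0^{2\pi}\phi^2\,dx,
\]
and \eqref{moda} holds with $|a|^2-1$ on the left. Since $a$ is uniformly close to one, Lemma~\ref{stop} is replaced by the Hilbert space valued M.~Riesz theorem applied to $\log a$. Finally, Section~\ref{sec:evol} uses only that $G_n$ is bounded, has determinant one, and satisfies Lemma~\ref{gauge}.
\end{proof}

\end{document}
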